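\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\f{\frac}
\def\pt{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\dv{\mathrm{div}_f}

\begin{document}
\title[A sharp Myers theorem for manifolds with convex boundary]{A sharp Myers theorem for manifolds with convex boundary and $m$-Bakry-\'{E}mery Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 53C24}
\keywords{convex boundary, $f$-mean curvature, $m$-Bakry-\'{E}mery Ricci curvature, compactness, Reilly formula}

\begin{abstract}
We prove that a complete manifold of dimension $n\geq5$ with $Ric\geq-(n-1)K$, $K\geq0$, and strictly convex boundary is compact if $\inf\kappa_1(H-\kappa_1)>(n-2)K$. Here $\kappa_1$ is the least principal curvature of the boundary and $H$ is its mean curvature. For $K>0$, tubes around geodesics in hyperbolic space show that the threshold is optimal for every value $H>(n-1)\sqrt K$, and we characterize these tubes in the borderline case. In dimensions three and four we obtain the same results when $\inf H>2(n-1)\sqrt K$. The theorems hold for the $m$-Bakry-\'{E}mery Ricci curvature, and the case $K=0$ proves a conjecture of H. Li and Y. Wei.
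\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(N^n,g)$ is a connected Riemannian manifold of dimension $n\geq2$ with nonempty smooth boundary, complete as a metric space, and $f\in C^\infty(N)$. We write $\dv V=\mathrm{div}V-\la\nabla f,V\ra$ and $\Delta_f=\dv\nabla$. Integrals and volumes refer to the measure $e^{-f}dv$. For a real number $m>n$, the $m$-Bakry-\'{E}mery Ricci curvature \cite{BE} is
\begin{align*}
Ric_f^m=Ric_f-\f{df\otimes df}{m-n},\qquad Ric_f=Ric+\nabla^2f.
\end{align*}
The value $m=n$ is allowed when $f$ is constant, and then all terms with denominator $m-n$ are omitted.

Let $\nu$ be the outer unit normal of $\pt N$, let $h(X,Y)=\la\nabla_X\nu,Y\ra$, and let $\kappa_1$ be the least eigenvalue of $h$. We put $H=\mathrm{tr}\,h$ and
\begin{align*}
H^f=H-\la\nabla f,\nu\ra,\qquad \sigma=\min\Big\{\kappa_1,\f{H^f}{m-1}\Big\}.
\end{align*}
Thus $\sigma=\kappa_1$ when $m=n$.

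If $Ric\geq0$ and $H$ has a positive lower bound, then the distance to $\pt N$ is bounded, by results of Kasue \cite{Kasue} and M. Li \cite{Martin}. The solid cylinder shows that $N$ can still be noncompact. M. Li conjectured that a positive lower bound for $\kappa_1$ makes $N$ compact. H. Li and Y. Wei \cite[Theorem 4]{LW} obtained the distance bound under $Ric_f^m\geq0$, and they stated the corresponding conjecture for metric measure spaces. M. Li's conjecture was recently proved by Yan and Zhu \cite{YZ} through monotone quantities for harmonic functions. Fujitani \cite{Fuj} then gave a second proof based on a Neumann eigenvalue estimate. Both theorems concern unweighted manifolds with $Ric\geq0$ and $\inf\kappa_1>0$.

In this paper we ask how much convexity is needed when the curvature may be negative. For a convex domain in the space form of curvature $-K$, the Gauss equation says that the least Ricci curvature of the boundary is
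\begin{align}\label{gauss}
\kappa_1(H-\kappa_1)-(n-2)K,
\end{align}
and Myers' theorem applies to the boundary when \eqref{gauss} is uniformly positive. If only the Ricci curvature of $N$ is bounded below, the Gauss equation contains an uncontrolled sectional curvature and gives no lower bound for the Ricci curvature of $\pt N$. Our main theorem shows that \eqref{gauss} remains the correct quantity.

\begin{thm}\label{main}
Let $m\geq\max\{n,3\}$ and $K\geq0$. Assume that $Ric_f^m\geq-(m-1)K$ on $N$, that $\sigma>0$ on $\pt N$, and that
\begin{align}\label{cond}
\inf_{\pt N}\sigma(H^f-\sigma)>(m-2)K.
\end{align}
If $m<5$, assume in addition that
\begin{align}\label{extra}
\inf_{\pt N}H^f>2(m-1)\sqrt K.
\end{align}
Then $N$ is compact and $\pi_1(N)$ is finite. The diameter of $N$ is bounded in terms of $m$, $K$ and the infima above.
\end{thm}

When $K=0$, condition \eqref{extra} follows from \eqref{cond}. We obtain the conjecture of Li and Wei, under a hypothesis weaker than uniform convexity.

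\begin{corr}\label{flat}
Let $n\leq m<\infty$ and $Ric_f^m\geq0$. If $\sigma>0$ and $\sigma H^f\geq\delta>0$ on $\pt N$, then $N$ is compact and $diam(N)\leq C(m)\delta^{-1/2}$. In particular, $N$ is compact if $\kappa_1$ and $H^f$ have positive lower bounds.
\end{corr}

To see that \eqref{cond} is sharp, take $K=1$ and let $T_r$ be the closed $r$-neighborhood of a geodesic in $\mathbb H^n$. It is noncompact, and its boundary has
\begin{align*}
\kappa_1=\tanh r,\qquad H=\tanh r+(n-2)\coth r,\qquad \kappa_1(H-\kappa_1)=n-2.
\end{align*}
For $n\geq3$ the mean curvature runs through all of $(n-1,\infty)$ as $r$ varies. So we know the exact amount of convexity required for each lower bound on $H$.

\begin{corr}\label{hyp}
Let $n\geq5$, $Ric\geq-(n-1)$ and $H\geq H_0>n-1$. If
\begin{align*}
\inf_{\pt N}\kappa_1>\f12\Big(H_0-\sqrt{H_0^2-4(n-2)}\Big),
\end{align*}
then $N$ is compact. For every $H_0>n-1$ the conclusion fails if equality is allowed.
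\end{corr}

Next we consider the borderline case. As in the rigidity statements of \cite{LW}, it can occur only when the weight is trivial.

\begin{thm}\label{rigid}
Let $N$ be compact, $m\geq\max\{n,3\}$ and $Ric_f^m\geq-(m-1)$. Assume that
\begin{align*}
\sigma>0,\qquad \sigma(H^f-\sigma)\geq m-2,\qquad H^f>m-1
\end{align*}
on $\pt N$, and that $H^f\geq2(m-1)$ if $m<5$. If $b_1(N)>0$, then $m=n$, $f$ is constant, and $N$ is isometric to the quotient of some $T_r\subset\mathbb H^n$ by an infinite cyclic group.
\end{thm}

We do not know whether the additional bound on $H^f$ for $m<5$ can be removed. It enters only through Lemma \ref{positive}. We also do not address X. Wang's conjecture \cite{Wang} on the sharp bound for the area of $\pt N$.

Two difficulties arise in the proof. First, the extremal for the comparison theory of the distance to $\pt N$ is the ball and not the tube, so estimates derived from that theory lose on $T_r$. We use instead the torsion function $w$, which solves $\Delta_fw=m-1$ and goes back in this context to Reilly \cite{Reilly} and Ros \cite{Ros}. We bound its gradient in section 2. In section 3 we combine the Bochner formulas for $w$ and for a second function into one Reilly type formula, which is an equality on every $T_r$. Its boundary term is bounded by a quadratic polynomial in $\pt w/\pt\nu$, and \eqref{cond} says that this polynomial has negative discriminant.

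Second, the volume of $N$ may grow exponentially, so a spectral gap as in \cite{Fuj} does not imply compactness. Our formula is homogeneous of degree one and yields an $L^1$ gradient estimate. In section 4 we deduce from it a bound for the cost of transporting mass between two unit balls, in the spirit of Ollivier's Myers theorem \cite{Oll}. Theorem \ref{rigid} is proved in section 5.

\section{The torsion function on metric measure space}

From now on we write $k=m-1\geq2$. In sections 2 and 3 we assume that
\begin{align}\label{norm}
Ric_f^m\geq-k(1-\varepsilon),\qquad h>0,\qquad H^f\geq k/\theta
\end{align}
for constants $\varepsilon\in[0,1]$ and $\theta\in(0,1)$.

Since $h>0$, minimizing geodesics between interior points do not meet $\pt N$. Hence the comparison theorems for $Ric_f^m$ (see \cite{Qian,WW}) hold with their usual proofs. If $r$ is the distance from an interior point, then $\Delta_fr\leq k\coth r$ in the barrier sense, and $Vol(B_R)/\int_0^R\sinh^kt\,dt$ is nonincreasing in $R$.

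We will use the Omori-Yau principle \cite{Yau} in the following form. Let $\Psi:N\to[-\infty,\infty)$ be continuous, bounded above, and smooth where it is finite. Suppose that $\Psi=-\infty$ on $\pt N$ and $\Psi\not\equiv-\infty$. Then there is a sequence of interior points along which
\begin{align}\label{OY}
\Psi\to\sup\Psi,\qquad |\nabla\Psi|\to0,\qquad \limsup\Delta_f\Psi\leq0.
\end{align}
Indeed, one takes maximum points of $\Psi-j^{-1}\sqrt{1+r^2}$ and lets $j\to\infty$.

\begin{lem}\label{torsion}
There is a smooth function $w$ on $N$ such that
\begin{align*}
\Delta_fw=k,\qquad w|_{\pt N}=0,\qquad -\theta\tanh^{-1}\theta\leq w\leq0,\qquad |\nabla w|\leq\theta.
\end{align*}
\end{lem}

\begin{proof}
Let $d$ be the distance to $\pt N$. Along a minimizing normal geodesic, the function $\eta=-\Delta_fd$ satisfies $\eta'\geq\eta^2/k-k$ and $\eta(0)\geq k/\theta$. As in \cite{Kasue}, it follows that $d\leq\tanh^{-1}\theta$ and that $\Delta_fd\leq-k/\theta$ in the barrier sense.

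Exhaust the interior of $N$ by smooth relatively compact domains, and on each of them solve $\Delta_fw_j=k$ with zero boundary values. By the maximum principle, the sequence $w_j$ decreases and $-\theta d\leq w_j\leq0$. Its limit $w$ is smooth up to the boundary by elliptic regularity, and $|\nabla w|\leq\theta$ on $\pt N$.

We next check that $s=|\nabla w|$ is bounded. Fix an interior point $p$. Let $\chi$ be a nonincreasing smooth function of $d(p,\cdot)$ which equals one on $B_1(p)$ and vanishes outside $B_2(p)$. The Bochner formula gives $\Delta_fs^2\geq2|\nabla^2w|^2-2ks^2$. Together with the Laplacian comparison, this gives $\Delta_f(\chi^2s^2)\geq-C_1s^2$ in the barrier sense, where $C_1=C_1(k)>0$. Therefore
\begin{align*}
\Delta_f(\chi^2s^2+C_1w^2)\geq C_1(s^2+2kw).
\end{align*}
Consider a maximum point of $\chi^2s^2+C_1w^2$ on the closure of $B_2(p)$. Either $\chi=0$ there, or the point lies on $\pt N$, or $s^2\leq2k|w|$ there. In each case $s(p)$ is bounded independently of $p$.

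To get the sharp bound we use a $P$-function in the sense of Payne \cite{Payne}. Where $s>0$, put $s'=\la\nabla s,\nabla w\ra/s$. The trace of $\nabla^2w$ on $(\nabla w)^\perp$ equals $k-s'+\la\nabla f,\nabla w\ra$. By the Cauchy-Schwarz inequality,
\begin{align*}
|\nabla^2w|^2+\f{\la\nabla f,\nabla w\ra^2}{m-n}\geq|\nabla s|^2+\f{(k-s')^2}{k},
\end{align*}
so the Bochner formula yields
\begin{align}\label{kato}
s\Delta_fs\geq\f{(k-s')^2}{k}-ks^2.
\end{align}
Suppose that $s>\theta$ somewhere. Set $\Psi=s+\theta\log(s-\theta)+kw/\theta$ on $\{s>\theta\}$, and $\Psi=-\infty$ elsewhere. Then $\Psi$ is bounded above, and
\begin{align*}
\nabla\Psi=\f{s\nabla s}{s-\theta}+\f k\theta\nabla w,\qquad
\Delta_f\Psi=\f{s\Delta_fs}{s-\theta}-\f{\theta|\nabla s|^2}{(s-\theta)^2}+\f{k^2}{\theta}.
\end{align*}
Along a subsequence of the points in \eqref{OY} we have $s\to s_0\in(\theta,\infty)$. Since $\nabla\Psi\to0$, both $|\nabla s|$ and $-s'$ tend to $k(s_0-\theta)/\theta$. Now \eqref{kato} gives
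\begin{align*}
\liminf\Delta_f\Psi\geq\f{ks_0^2(\theta^{-2}-1)}{s_0-\theta}>0,
\end{align*}
which contradicts \eqref{OY}.
\end{proof}

\section{A Reilly type formula for two functions}

Let $w$ be given by Lemma \ref{torsion}. We set
\begin{align*}
X=\nabla w,\qquad \gamma=|X|^2,\qquad \alpha=k-1-\gamma,\qquad \beta=1-\gamma,\qquad \mu=1-\f2k,
\end{align*}
and
\begin{align*}
a=\sqrt\alpha\,e^{(1+\mu)w},\qquad b=\sqrt\alpha\,e^{-\mu w},\qquad \mathcal Lu=\dv(a\nabla u).
\end{align*}
By Lemma \ref{torsion}, the functions $\alpha$, $a$ and $b$ lie between two positive constants depending only on $k$ and $\theta$.

Let $u$ be a smooth function and $S=\mathcal Lu$. On the set $\{\nabla u\neq0\}$ we define
\begin{align*}
E=\f{\nabla u}{|\nabla u|},\qquad P=e^w|\nabla u|,\qquad \eta=\dv E,\qquad \xi=\la X,E\ra.
\end{align*}
We denote the projection onto $E^\perp$ by $\top$, and we put
\begin{align*}
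Y=X^\top,\qquad Z=(\nabla\log P)^\top=\nabla_EE+Y,\qquad x=\xi^2,\qquad y=|Y|^2,
\end{align*}
so that $x+y=\gamma$. Let $A$ be the second fundamental form of the level sets of $u$ with respect to $E$, and let $\|A\|^2=|A|^2+\la\nabla f,E\ra^2/(m-n)$. For every unit vector $T\perp E$, the Cauchy-Schwarz inequality gives
\begin{align}\label{trace}
\|A\|^2\geq A(T,T)^2+\f{(\eta-A(T,T))^2}{k-1}\geq\f{\eta^2}k.
\end{align}
Finally, we define
\begin{align*}
F&=\nabla^2w+X\otimes X-g+\beta E\otimes E,\qquad q=F(X,E),\\
V&=\alpha\big(Z+(\xi-\eta)E\big)+F(X)+\beta\xi E+2xX,\\
J&=PV+bSE.
\end{align*}
On the tube $T_r$, the function $e^w$ is a multiple of the hyperbolic cosine of the distance to the axis. If $u$ is the coordinate along the axis, then $\xi$, $A$, $Z$ and $F$ all vanish.

\begin{prop}\label{reilly}
On $\{\nabla u\neq0\}$ we have
\begin{align}\label{div}
\dv J\geq P(Q+\Lambda+k\varepsilon\alpha)+b\la\nabla S,E\ra+(c+2)b\,\xi S,
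\end{align}
where
\begin{align*}
Q={}&\alpha(\|A\|^2+|Z|^2)+|F|^2+\f{q^2}\alpha-F(X,Z)+c\,\xi q-L\xi\eta\\
&+4\xi A(Y,Y)+6x\la Y,Z\ra+(2-\mu)(k-2y)x,
\end{align*}
and
\begin{align*}
c=\f{\beta+2x}{\alpha}-1-\mu,\qquad L=\mu(1+\gamma)+2x,\qquad \Lambda=\f{(\la\nabla f,X\ra+m-n)^2}{m-n}.
\end{align*}
If $\pt u/\pt\nu=0$ on $\pt N$, then on $\pt N\cap\{\nabla u\neq0\}$ we have
\begin{align}\label{bdry}
\la J,\nu\ra\leq-\f{(k-1)P}{H^f-\sigma}\Big(\sigma(H^f-\sigma)-(k-1)\Big).
\end{align}
\end{prop}

\begin{proof}
The definition of $F$ gives $\nabla^2w(X)=F(X)+\beta Y$ and $\nabla^2w(E,E)=F(E,E)+y$. Hence
\begin{align}
\nabla\alpha&=\nabla\beta=-2F(X)-2\beta Y,\label{d1}\\
E(\xi)&=F(E,E)+\la Y,Z\ra,\label{d2}\\
X(\xi)&=q+A(Y,Y)+\xi(\la Y,Z\ra-y).\label{d3}
\end{align}
We decompose $V=\alpha V_1+V_2+2\beta\xi E+2xX$, where
\begin{align*}
V_1&=\nabla_EE-\eta E+X=Z+(\xi-\eta)E,\\
V_2&=\nabla^2w(X)-\beta X=F(X)-\beta\xi E.
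\end{align*}

Since $\dv(\nabla_EE)=|A|^2+Ric_f(E,E)+E(\eta)$ and $\dv X=k$, it follows from \eqref{norm} and \eqref{d1} that
\begin{align}\label{v1}
\dv(\alpha V_1)\geq\alpha(\|A\|^2-\eta^2+k\varepsilon)-2F(X,Z)-2q(\xi-\eta)-2\beta\la Y,Z\ra.
\end{align}
The Bochner formula for $w$ reads
\begin{align*}
\dv V_2=|\nabla^2w+X\otimes X|^2-\gamma^2+Ric_f(X,X)-k\beta.
\end{align*}
We have $\mathrm{tr}\,F=\la\nabla f,X\ra+m-n$ and
\begin{align*}
|\nabla^2w+X\otimes X|^2=|F|^2+2\,\mathrm{tr}\,F-2\beta F(E,E)+n-1+\gamma^2.
\end{align*}
Therefore
\begin{align}
\dv V_2&=|F|^2-2\beta F(E,E)+\Lambda+Ric_f^m(X,X)+k\gamma\nonumber\\
&\geq|F|^2-2\beta F(E,E)+\Lambda.\label{v2}
\end{align}
By \eqref{d1}, \eqref{d2} and \eqref{d3},
\begin{align}
\dv(2\beta\xi E)&=2\beta\big(\xi\eta+F(E,E)+\la Y,Z\ra\big)-4\xi q,\label{v3}\\
\dv(2xX)&=2(k-2y)x+4\xi q+4\xi A(Y,Y)+4x\la Y,Z\ra.\label{v4}
\end{align}
In the sum of \eqref{v1}--\eqref{v4} the terms $\beta F(E,E)$ and $\beta\la Y,Z\ra$ cancel, and we get
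\begin{align}
\dv V\geq{}&\alpha(\|A\|^2-\eta^2+k\varepsilon)+|F|^2+\Lambda-2F(X,Z)-2q(\xi-\eta)\label{divV}\\
&+2\beta\xi\eta+2(k-2y)x+4\xi A(Y,Y)+4x\la Y,Z\ra.\nonumber
\end{align}

Next we compute $\la V,\nabla\log P\ra$. We have $a\nabla u=\sqrt\alpha\,e^{\mu w}PE$, and $E(\alpha)=-2q$ by \eqref{d1}. So the equation $\mathcal Lu=S$ becomes
\begin{align}\label{EP}
E(\log P)=\f{q-\alpha\eta}{\alpha}-\mu\xi+\f{bS}{\alpha P}.
\end{align}
Note that $\alpha+\beta+2x=k-2y$, and hence $(k-2y)/\alpha-\mu=c+2$. It follows that $\la V,E\ra=q-\alpha\eta+(k-2y)\xi$ and
\begin{align}
\la V,\nabla\log P\ra={}&\alpha|Z|^2+F(X,Z)+2x\la Y,Z\ra+\f{(q-\alpha\eta)^2}{\alpha}\label{VP}\\
&+(c+2)\xi(q-\alpha\eta)-\mu(k-2y)x+\f{bS}{\alpha P}\la V,E\ra.\nonumber
\end{align}
We add \eqref{divV} and \eqref{VP}. Since $(c+2)\alpha-2\beta=L$, the result is
\begin{align*}
\dv(PV)\geq P(Q+\Lambda+k\varepsilon\alpha)+\f{bS}{\alpha}\la V,E\ra.
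\end{align*}
On the other hand,
\begin{align*}
\dv(bSE)=b\la\nabla S,E\ra+bS\Big(\eta-\f q\alpha-\mu\xi\Big).
\end{align*}
The sum of the last two relations is \eqref{div}.

On $\pt N$ we have $X=z\nu$ with $z=\pt w/\pt\nu$, and $\nabla^2w(\nu,\nu)=k-H^fz$. If $\pt u/\pt\nu=0$, then $E$ is tangent to $\pt N$, so $\xi=0$ and $\la\nabla_EE,\nu\ra=-h(E,E)\leq-\sigma$. As $\alpha>0$, we obtain
\begin{align*}
P^{-1}\la J,\nu\ra&\leq(k-1-z^2)(z-\sigma)+z(k-H^fz)-(1-z^2)z\\
&=-(H^f-\sigma)z^2+2(k-1)z-(k-1)\sigma.
\end{align*}
Maximizing over $z\in\R$ gives \eqref{bdry}.
\end{proof}

The weight $a$ and the term $2xX$ in $V$ were chosen to make $Q$ positive.

\begin{lem}\label{positive}
Assume that $k\geq4$ or $\theta\leq1/2$. Then there is $c_0=c_0(k,\theta)>0$ such that
\begin{align}\label{coer}
Q\geq c_0(\|A\|^2+|Z|^2+|F|^2+\xi^2).
\end{align}
\end{lem}

\begin{proof}
Since $|X|\leq\theta$, we have $\theta^2|F|^2\geq q^2+|F(X)^\top|^2$. Moreover $|F(X)^\top|^2-F(X,Z)\geq-|Z|^2/4$. Thus
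\begin{align}
Q\geq{}&(1-\theta^2)|F|^2+\big[\alpha\|A\|^2-L\xi\eta+4\xi A(Y,Y)\big]\label{groups}\\
&+\big[(\alpha-\tfrac14)|Z|^2+6x\la Y,Z\ra\big]+\big[q^2+c\,\xi q\big]+(2-\mu)(k-2y)x.\nonumber
\end{align}
Under either hypothesis $\alpha\geq3/4$. Write $Y=\sqrt y\,T$ with a unit vector $T\perp E$. In the first bracket we use \eqref{trace} and complete the squares in $A(T,T)$ and $\eta-A(T,T)$. In the other two we complete the squares in $Z$ and $q$. The sum of the three brackets is then at least $-\mathcal Rx$, where
\begin{align*}
\mathcal R=\f{(k-1)L^2+(4y-L)^2}{4\alpha}+\f{36xy}{4\alpha-1}+\f{c^2}4.
\end{align*}
We claim that
\begin{align}\label{claim}
\mathcal R-(2-\mu)(k-2y)\leq-\f12.
\end{align}

\emph{Case 1: $k\geq4$.} Here $1/2\leq\mu<1$ and $\alpha\geq k-2=k\mu\geq2$. Since $0\leq\beta+2x\leq1+\gamma\leq\alpha$, we have $|c|\leq2$. Also $36/(4\alpha-1)\leq42/(4\alpha)$. The first numerator in $\mathcal R$ is increasing in $L$ for $kL\geq4y$, and we have $kL\geq2(1+\gamma)\geq4y$. We may therefore replace $L$ by its upper bound $2(\mu+x)$, and then replace $\alpha$ by $k\mu$. This bounds the left side of \eqref{claim} by
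\begin{align*}
\Phi(x,y)=1+\f{(\mu+x)^2}{\mu}+\f{8y^2-8\mu y+13xy}{2k\mu}-(2-\mu)(k-2y).
\end{align*}
On the triangle $x,y\geq0$, $x+y\leq1$, the function $\Phi$ is increasing in $x$. Its restriction to $x=1-y$ is convex, because the coefficient of $y^2$ is $(2k-5)/(2k\mu)$. So it suffices to check two vertices:
\begin{align*}
\Phi(1,0)&=\mu+\f1\mu+1-k\leq\f72-k\leq-\f12,\\
\Phi(0,1)&=2+\f2k+\f{8}{k(k-2)}-k\leq-\f12.
\end{align*}

\emph{Case 2: $2\leq k<4$ and $\gamma\leq1/4$.} Here $0\leq\mu<1/2$ and $\alpha\geq k-5/4$, so $k/\alpha\leq8/3$. Furthermore
\begin{align*}
0\leq L\leq\f98,\qquad 0\leq4y\leq1,\qquad xy\leq\f1{64},\qquad -\f32\leq c\leq\f23.
\end{align*}
Hence $\mathcal R\leq\f{27}{32}+\f9{32}+\f9{16}<2$, whereas $(2-\mu)(k-2y)\geq k+2-4y\geq3$.

This proves \eqref{claim}, and so $Q\geq(1-\theta^2)|F|^2+x/2$. From \eqref{groups} and \eqref{trace} we also have $Q\geq\f14(\|A\|^2+|Z|^2)-C(k)x$. A suitable convex combination of these two inequalities is \eqref{coer}.
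\end{proof}

\section{Compactness of manifolds with convex boundary}

In this section we prove Theorem \ref{main} and its corollaries. Until the proof of Theorem \ref{main}, we assume \eqref{norm}, the hypothesis of Lemma \ref{positive}, and
\begin{align}\label{cond2}
\sigma(H^f-\sigma)\geq k-1\quad\textrm{on }\pt N.
\end{align}
The letter $C$ denotes constants depending only on $k$ and $\theta$. We first integrate \eqref{div} across the critical set of $u$.

\begin{lem}\label{integrated}
Let $u$ be smooth with $\pt u/\pt\nu=0$, and let $S=\mathcal Lu$. For every Lipschitz function $\zeta\geq0$ with compact support,
\begin{align}
\int_{\{P>0\}}\zeta^2P\Big(\f Q2+\Lambda+k\varepsilon\alpha\Big)\leq{}&C\int_N\big(P|\nabla\zeta|^2+|S|(\zeta^2+\zeta|\nabla\zeta|)\big)\label{int}\\
&+C\int_{\{P>0\}}\zeta^2\la\nabla S,E\ra_-,\nonumber
\end{align}
where $t_-=\max\{-t,0\}$.
\end{lem}

\begin{proof}
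For $\delta>0$ let $\psi=(1-\delta/P)_+$. The vector field $\zeta^2\psi J$ is Lipschitz and has compact support in $\{P>0\}$. Its flux through $\pt N$ is nonpositive by \eqref{bdry} and \eqref{cond2}. Hence
\begin{align}\label{parts}
\int_N\zeta^2\psi\,\dv J\leq-\int_N\zeta^2\la J,\nabla\psi\ra+2\int_N\zeta\psi|J||\nabla\zeta|.
\end{align}
By \eqref{EP} we can write $J=\alpha\nabla P+PW$, where
\begin{align*}
W=F(X)^\top+\big((1+\mu)\alpha+\beta\big)\xi E+2xX
\end{align*}
is bounded on bounded subsets of $N$. On $\{P>\delta\}$ we then have
\begin{align*}
\la J,\nabla\psi\ra=\delta\big(\alpha|\nabla\log P|^2+\la W,\nabla\log P\ra\big)\geq-\f{\delta|W|^2}{4\alpha}.
\end{align*}
So the first term on the right of \eqref{parts} is at most $O(\delta)$. By \eqref{trace} and \eqref{coer} we have $|V|\leq C\sqrt Q$, and therefore
\begin{align*}
2\zeta|J||\nabla\zeta|\leq\f12\zeta^2PQ+CP|\nabla\zeta|^2+C|S|\zeta|\nabla\zeta|.
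\end{align*}
We insert this and \eqref{div} into \eqref{parts}. Letting $\delta\to0$ gives \eqref{int} by monotone convergence.
\end{proof}

Regard $\mathcal L$ as the self-adjoint operator associated with the Dirichlet form $\int_Na|\nabla u|^2$ on $W^{1,2}(N)$. For $\lambda>0$, the operator $\lambda(\lambda-\mathcal L)^{-1}$ preserves positivity and is a contraction on $L^1$ and on $L^2$. If $\varphi$ is smooth with compact support, then $(\lambda-\mathcal L)^{-1}\varphi$ is smooth up to the boundary and satisfies the Neumann condition. The point of the next estimate is that it is uniform in $\lambda$.

\begin{prop}\label{L1}
Suppose that $\varepsilon>0$. Let $\varphi=\varphi_1-\varphi_2$, where $\varphi_1,\varphi_2\geq0$ are smooth, have compact support and have integral one. Then for every $\lambda>0$ the function $u=(\lambda-\mathcal L)^{-1}\varphi$ satisfies
\begin{align*}
\int_N|\nabla u|\leq\f C\varepsilon\Big(1+\int_N|\nabla\varphi|\Big).
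\end{align*}
\end{prop}

\begin{proof}
Let $r$ be the distance from a fixed interior point and $B_R=\{r<R\}$. We first show that $\int_{B_R}|\nabla u|$ grows subexponentially. The function $u_i=(\lambda-\mathcal L)^{-1}\varphi_i$ is positive, belongs to $L^1\cap L^2$, and satisfies $\mathcal Lu_i\leq\lambda u_i$. Fix $\tau\in(0,1)$. We multiply this inequality by $\chi^2u_i^{-\tau}$, where $\chi=\min\{1,(R+1-r)_+\}$, and integrate by parts. With constants $C'$ independent of $R$, we get
\begin{align*}
\int_{B_R}u_i^{-1-\tau}|\nabla u_i|^2\leq C'\int_{B_{R+1}}u_i^{1-\tau}\leq C'Vol(B_{R+1})^\tau\leq C'e^{k\tau R}.
\end{align*}
Since $u_i^{1+\tau}$ is integrable, the Cauchy-Schwarz inequality gives $\int_{B_R}|\nabla u_i|\leq C'e^{k\tau R/2}$. As $\tau$ is arbitrary,
\begin{align}\label{subexp}
\int_Ne^{-2tr}P<\infty\quad\textrm{for every }t>0.
\end{align}

Now $S=\lambda u-\varphi$. Thus $\int_N|S|\leq4$ and
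\begin{align*}
\la\nabla S,E\ra=\lambda|\nabla u|-\la\nabla\varphi,E\ra\geq-|\nabla\varphi|.
\end{align*}
For $0<t<1$, apply \eqref{int} with $\zeta=(e^{-tr}-e^{-tR})_+$ and let $R\to\infty$. Using $k\alpha\geq1$ and \eqref{subexp}, we obtain
\begin{align*}
(\varepsilon-Ct^2)\int_Ne^{-2tr}P\leq C\Big(1+\int_N|\nabla\varphi|\Big).
\end{align*}
Since $|\nabla u|\leq CP$, the proposition follows by letting $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K'>K$ such that \eqref{cond}, and \eqref{extra} if $m<5$, still hold with $K'$ in place of $K$. Put $\varepsilon=1-K/K'$ and rescale the metric so that $K'=1$. Since $0<\sigma\leq H^f/k\leq H^f/2$, we have
\begin{align}\label{Hlarge}
\sigma(H^f-\sigma)\leq\f{k-1}{k^2}(H^f)^2.
\end{align}
So $\inf H^f>k$. Hence \eqref{norm} and \eqref{cond2} hold with $\varepsilon>0$ and some $\theta<1$, and we can take $\theta\leq1/2$ when $k<4$.

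Let $p_1,p_2$ be interior points and $D=d(p_1,p_2)$. Take a smooth cutoff function which is one on $B_{1/2}(p_i)$, is supported in $B_1(p_i)$ and has gradient at most $3$. Divide it by its integral to obtain $\varphi_i$. The volume comparison gives $\int_N|\nabla\varphi_i|\leq C$. By Proposition \ref{L1}, the functions $u_\lambda=(\lambda-\mathcal L)^{-1}(\varphi_1-\varphi_2)$ satisfy $\int_N|\nabla u_\lambda|\leq C/\varepsilon$.

We test the equation of $u_\lambda$ with $\chi=(D-d(p_1,\cdot))_+$, which has compact support:
\begin{align*}
D-2\leq\int_N\chi(\varphi_1-\varphi_2)=\int_N\chi\,\lambda u_\lambda+\int_Na\la\nabla u_\lambda,\nabla\chi\ra\leq\int_N\chi\,\lambda u_\lambda+\f C\varepsilon.
\end{align*}
By the spectral theorem, as $\lambda\to0$ the function $\lambda u_\lambda$ converges in $L^2$ to the projection of $\varphi_1-\varphi_2$ onto the kernel of $\mathcal L$. This kernel contains only constants, and $\varphi_1-\varphi_2$ has integral zero. So the projection vanishes, and $D\leq2+C/\varepsilon$.

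Thus $N$ has bounded diameter and is compact. The universal cover of $N$ satisfies the same hypotheses, so it is also compact, and $\pi_1(N)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{flat} and \ref{hyp}]
In Corollary \ref{flat} we may assume $m\geq3$. Indeed, replacing $m<3$ by $3$ preserves $Ric_f^m\geq0$ and decreases $\sigma$ by a factor of at most two. Rescale so that $\delta=1$. Then $\sigma(H^f-\sigma)\geq1/2$ and $H^f\geq1$, so Theorem \ref{main} applies with $K=0$.

In Corollary \ref{hyp}, let $t_0=\min\{\inf\kappa_1,H_0/2\}$. Since $\kappa_1\leq H/2$, we have $\kappa_1(H-\kappa_1)\geq t_0(H_0-t_0)>n-2$, so Theorem \ref{main} applies with $K=1$ and $m=n$. The tube $T_r$ with $H=H_0$ realizes equality.
\end{proof}

\section{Rigidity of tubes in hyperbolic space}

In this section we prove Theorem \ref{rigid}. Since $\pt N$ is compact, the assumptions of section 4 hold with $\varepsilon=0$.

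Take a closed $1$-form which is not exact. After adding an exact form, found by solving a Neumann problem, we obtain a closed form $\omega\neq0$ with
\begin{align*}
\dv(a\,\omega^\sharp)=0\quad\textrm{in }N,\qquad \omega(\nu)=0\quad\textrm{on }\pt N.
\end{align*}
Locally $\omega=du$ with $\mathcal Lu=0$. All the quantities of section 3 depend only on $du$, so they are defined on $\{\omega\neq0\}\subset N$, and the proof of Lemma \ref{integrated} applies with $\zeta=1$ and $S=0$. We conclude that $Q=\Lambda=0$ on $\{P>0\}$. By \eqref{coer} and \eqref{trace},
\begin{align}\label{vanish}
\xi=0,\qquad A=0,\qquad \eta=0,\qquad Z=0,\qquad F=0
\end{align}
on this set. Then \eqref{EP} gives $\nabla P=0$ there. Hence $P$ is a positive constant on $N$, and \eqref{vanish} and $\Lambda=0$ hold everywhere.

The function $w$ is negative in the interior, so it has an interior minimum point. If $m>n$, then $\Lambda=m-n>0$ at this point, a contradiction. Therefore $m=n$ and $f$ is constant.

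Now pass to the universal cover $\tilde N$, where $u$ is globally defined. By \eqref{vanish} we have $\nabla_EE=-X$ and $\nabla_UE=0$ for $U\perp E$. So for every vector $U$,
\begin{align*}
\nabla_U(e^wE)=e^w\big(\la X,U\ra E-\la E,U\ra X\big).
\end{align*}
Thus $e^wE$ is a Killing field. It is bounded and tangent to the boundary, it preserves $w$, and its derivative of $u$ is the constant $P$. Its flow therefore identifies $\tilde N$ with
\begin{align*}
\big(\R\times B,\ e^{2w}dt^2+g_B\big),
\end{align*}
where $B$ is a level set of $u$. The hypersurface $B$ is connected, complete and totally geodesic, and its boundary is strictly convex.

The equation $F=0$ restricts to $\nabla^2e^w=e^wg_B$ on $B$. We finish with the argument of Obata \cite{Obata} and Tashiro \cite{Tashiro}. Let $o\in B$ be a minimum point of $w$. Along every unit speed geodesic from $o$ we have $e^w=e^{w(o)}\cosh s$. So all these geodesics reach $\pt B=\{w=0\}$ at the same time $r$, and they cover $B$ by convexity. It follows that $e^w=e^{w(o)}\cosh\rho$, where $\rho=d(o,\cdot)$, and that
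\begin{align*}
\nabla^2\rho=\coth\rho\,(g_B-d\rho^2)
\end{align*}
away from $o$. Hence $B$ is the ball of radius $r$ in $\mathbb H^{n-1}$. After rescaling $t$, the metric of $\tilde N$ is
\begin{align*}
\cosh^2\rho\,dt^2+d\rho^2+\sinh^2\rho\,g_{\mathbb S^{n-2}},\qquad 0\leq\rho\leq r,
\end{align*}
which is the metric of $T_r$. The deck group preserves the axis and acts on it freely, discretely and cocompactly, so it is infinite cyclic. Theorem \ref{rigid} is proved.

\end{document}
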